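# Proportional Allocation under Submodular Valuations via Noisy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many noisy queries are needed to divide $m$ indivisible items fairly, given that some allocation is fair with a gap of $\Delta$. For two agents with additive valuations and Gaussian noise, the answer is known to be $\widetilde\Theta(m^{2.5}/\Delta^2)$ when $\Delta\gg m^{1/4}$. We prove that the same number of queries suffices to find an exactly proportional allocation for $n$ agents with monotone submodular valuations and unknown sub-Gaussian noise, whenever $\Delta\gg\sqrt n\,m^{1/4}$. The bound does not depend on $n$, and the algorithm runs in polynomial time. We give a matching lower bound in a broad regime that allows $n$ to grow polynomially with $m$. We also show that the problem becomes tractable at a gap of $\Theta(\sqrt n)$: polynomially many noisy queries suffice above this threshold, whereas exponentially many are needed below it, even without noise. Finally, exponentially many queries are needed even with a gap of $\Omega(m)$ if proportionality is replaced by envy-freeness, or submodular valuations by XOS valuations.

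## 1 Introduction

Algorithms for allocating indivisible items usually take the agents' valuations as input. When valuations come from simulations, surveys, or error-prone reports, they can only be sampled, and the number of samples becomes a central cost. Li, Ling, Scarlett, and Suksompong (2026) formalized this problem for two agents with additive valuations and Gaussian noise. Assuming that some allocation is envy-free with a gap of $\Delta\gg m^{1/4}$, they showed that finding an envy-free allocation takes $\widetilde\Theta(m^{2.5}/\Delta^2)$ queries. (Throughout, a tilde hides factors polylogarithmic in $m$.) Their open questions include more agents, general noise, non-additive valuations, and other fairness notions, in particular proportionality.

We address these four questions together. In the two-agent additive setting, envy-freeness coincides with *proportionality*, which gives each of $n$ agents at least $1/n$ of her value for all the items. The two notions separate sharply once valuations have diminishing returns. Envy-freeness then requires exponentially many queries. Proportionality can still be attained with $\widetilde O(m^{2.5}/\Delta^2)$ queries in total, even though each query concerns just one agent and each valuation has exponentially many parameters.

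This may be unexpected, since allocation algorithms for submodular valuations typically lose a constant fraction of each agent's value. In our setting, the gap can be a vanishing fraction of that value. We exploit the fact that diminishing returns also make proportionality easier to satisfy: the error of an additive approximation to a valuation is controlled by the surplus that the agent obtains from a random bundle.

### 1.1 Related Work

**Fair division with noise.** The closest work is Li et al. (2026). We borrow two of its ideas. One is to assign items by weighted comparisons of rough estimates. The other, used in the lower bound, is to combine items that carry a weak signal with items that create fluctuations. Their algorithm balances two agents by tuning one threshold, and its analysis relies on additivity and Gaussianity. Other models of inaccurate preferences are studied by Li et al. (2024) and Dang et al. (2026).

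**Fair division with exact queries.** Envy-freeness up to one item can be attained with few exact queries under additive valuations (Oh et al., 2021; Dupré la Tour & Igarashi, 2026; Lin et al., 2026). For submodular valuations, Plaut & Roughgarden (2020) showed that finding a proportional allocation, or determining that none exists, takes polynomial communication for two agents and exponential communication for three or more. We determine, up to a constant factor, the gap that removes the corresponding barrier for queries.

**Submodular allocation.** The multilinear extension (Calinescu et al., 2011) and the rounding method of Chekuri et al. (2025) give every agent about $1-1/e$ times any jointly achievable target, minus one item. This implies proportionality only when the gap is a constant fraction of the proportional share. Splitting a submodular function into a linear part and a remainder also underlies the curvature bounds of Sviridenko et al. (2017), although we make no curvature assumption. Noisy marginal queries were used for submodular maximization by Singla et al. (2016). Our exponential lower bounds use the symmetry-hiding method of Mirrokni et al. (2008) and Vondrák (2013).

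**Discrepancy.** Our noisy rounding procedure combines bit-by-bit rounding (Lovász et al., 1986) with the Gram–Schmidt walk (Bansal et al., 2018). We make it robust to estimation error by appending identity coordinates, an idea due to Harshaw et al. (2024).

### 1.2 Our Contributions

- In Section 3, we give a polynomial-time algorithm for proportionality under submodular valuations whenever $\Delta\ge8\sqrt n$. To our knowledge, this is new even without noise.
- In Section 4, we give our main result: $\widetilde O(m^{2.5}/\Delta^2)$ noisy queries suffice whenever $\Delta\ge\sqrt n\,m^{1/4}\log^2m$.
- In Section 5, we prove a lower bound for $n$ agents that holds already for additive valuations and Gaussian noise. It also shows that a bound independent of $n$ requires adaptivity.
- In Section 6, we prove exponential lower bounds for a gap of $\sqrt n/40$, for envy-freeness, and for XOS valuations.

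In particular, for a small constant $c>0$ and $\sqrt n\,m^{1/4}\log^2m\le\Delta\le\min\{m^{3/4},cm/n^2\}$,

> *proportionality for $n$ submodular agents has noisy query complexity $\widetilde\Theta(m^{2.5}/\Delta^2)$, uniformly in $n$.*

For fixed $n$, the restriction $\Delta\le m^{3/4}$ is not needed.

## 2 Problem Setup

There is a set $M=[m]$ of items and there are $n$ agents, where $2\le n\le m$. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$, whose marginal values satisfy
$$v_i(g\mid S):=v_i(S\cup\{g\})-v_i(S\setminus\{g\})\in[0,1].$$
Unless stated otherwise, valuations are *submodular*, meaning that $v_i(g\mid S)$ is non-increasing in $S$. We write $V_i=v_i(M)$.

An allocation $\mathcal A=(A_1,\dots,A_n)$ is a partition of $M$. Its surplus is
$$\mathrm{Surplus}(\mathcal A)=\min_i\{v_i(A_i)-V_i/n\},$$
and it is *proportional* if its surplus is non-negative. The algorithm is given $\Delta>0$ such that
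$$\mathrm{OptSurplus}:=\max_{\mathcal A}\mathrm{Surplus}(\mathcal A)\ge\Delta,$$
and must output a proportional allocation. Since some bundle has at most $m/n$ items, we have $\Delta\le m/n$.

A *query* $(i,g,S)$ returns $v_i(g\mid S)+\zeta$. The noise $\zeta$ is drawn independently for each query from an unknown distribution, which may depend on $(i,g,S)$. We assume only that it is $\sigma$-sub-Gaussian for a constant $\sigma$, that is, $\mathbb E e^{t\zeta}\le e^{\sigma^2t^2/2}$ for all $t$. Running times count arithmetic operations on real numbers.

**Remark 1** *(Query model).* For additive valuations, the set $S$ is irrelevant. With two agents and Gaussian noise, we therefore recover the model of Li et al. (2026), up to factors of two in the gap and in the query count. A marginal query can be simulated by two queries for bundle values, so our upper bounds also apply to noisy bundle-value queries.

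## 3 An Initial Polynomial Upper Bound

For $x\in[0,1]^m$, let $R_x$ contain each item $g$ independently with probability $x_g$. The *multilinear extension* of a valuation $v$ is $F(x)=\mathbb E\,v(R_x)$. We write $f(t)=F(t\mathbf 1)$ and $V=v(M)$, and $w(S)=\sum_{g\in S}w(g)$ for a vector $w$. Both of our algorithms rest on the following lemma.

**Lemma 1** *(Linearization).* Fix $0<a\le b<1$, and define
$$w=\nabla F(b\mathbf 1),\quad \ell(x)=f(a)+\langle w,x-a\mathbf 1\rangle,\quad \beta=f(a)-aV,\quad \kappa=\frac{b}{a(1-b)}.$$
Then $\beta\ge0$ and $\ell(0)\ge0$, and the following hold:

- (i) $f(a)\le\ell(x)\le F(x)\le(b/a)f(a)$ for all $x\in[a,b]^m$.
- (ii) $w(A)\ge v(A)-\kappa\beta$ for every $A\subseteq M$.
- (iii) $w(M)=f'(b)\le f'(a)\le V+\beta/a$.

The *bonus* $\beta$ is the amount by which a random bundle of density $a$ exceeds its pro rata value in expectation. By (ii), no bundle, however atypical, exceeds its additive estimate by more than $\kappa\beta$. Any gap that is invisible to the additive estimates therefore shows up in the bonuses.

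**Theorem 1.** *There is a polynomial-time algorithm that makes $\mathrm{poly}(m)$ noisy queries and, with probability $1-o(1)$ as $m\to\infty$, outputs an allocation $\mathcal A$ with*
$$\mathrm{Surplus}(\mathcal A)\ge\frac{\mathrm{OptSurplus}}{4\sqrt n}-2.$$
*In particular, $\mathcal A$ is proportional if $\Delta\ge8\sqrt n$.*

The proofs are in Appendix B. The algorithm shares a fraction $1-\eta$ of each item equally and assigns the rest by linear programming. The resulting linearization error is about $\eta^2n\beta$, which the bonus covers when $\eta\approx1/\sqrt n$. This algorithm estimates all $nm$ coefficients accurately, and is thus far from optimal in its use of queries.

## 4 A Near-Optimal Upper Bound

**Theorem 2.** *Suppose that $\Delta\ge\sqrt n\,m^{1/4}\log^2m$. There is a polynomial-time algorithm that outputs a proportional allocation with probability $1-o(1)$ as $m\to\infty$, using*
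$$\widetilde O\!\left(\frac{m^{2.5}}{\Delta^2}\right)$$
*noisy queries. The hidden factors and the $o(1)$ term do not depend on $n$.*

The proof is in Appendix C. We outline it for $\Delta\le m^{3/4}$, where the algorithm aims for a surplus of order $\Gamma\approx\Delta/(\sqrt n\,m^{1/4})$.

- **Targets.** Agent $i$ is assigned a target $T_i\approx V_i/n+\beta_i/2+\Gamma$ and a weight proportional to $1/T_i$. These weights are never tuned further.
- **Duels.** Two random agents compete for each item, and a rough comparison of their weighted marginal values biases the outcome. Each agent is queried at a rate proportional to her weight. We show that the resulting bundles meet the targets in weighted average. The fluctuations are harmless because the variance of this average is at most a constant times its expected excess over the targets.
- **Transfers.** Each agent keeps one quarter of each item she won, and the rest is redistributed in uniform fractions of $M$. This turns the average guarantee into a surplus of $\Omega(\Gamma)$ for every agent.
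- **Rounding.** Independent rounding could lose $\sqrt{m/n}\gg\Gamma$. We instead round by discrepancy minimization, at a cost of $\widetilde O((m/n)^2/\Gamma^2)$ queries per agent. This is the same as the cost of estimating the value of a single bundle to accuracy $\Gamma$.

For very large gaps, we apply duels and transfers to only a small fraction of the items and round independently.

## 5 Algorithm-Independent Lower Bound

Adding agents need not make the problem harder, since the gap assumption then promises more total surplus. To obtain a bound that does not decay with $n$, we let all of the surplus originate from one agent. Her values are scaled down by a factor of $n$, which makes them difficult to learn. The other agents are identical, and the fluctuations in all of their bundles must be paid for from that one source. Table 1 gives the instance.

| | Small items: $g\le m/2$ | Large items: $g>m/2$ |
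|---|---|---|
| Agent $1$ | $\frac1n\left(\frac1{8n}+\varepsilon\chi_g-\theta\right)$ | $\frac1n\left(\frac12+\gamma\chi_g\right)$ |
| Agents $2,\dots,n$ | $\frac1{8n}$ | $\frac12+\gamma\chi_g$ |

*Table 1: Additive item values. The signs $\chi_g$ are independent and uniform on $\{\pm1\}$. The offset $\theta$ penalizes giving Agent 1 many poorly learned items.*

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. Let $1\le\Delta\le cm/n^2$, let the noise be $N(0,1)$, and consider a randomized algorithm that makes at most $q$ queries. Suppose that one of the following holds:*

- *(a) $\Delta\le m^{3/4}$ and $q\le c\,m^{2.5}/\Delta^2$.*
- *(b) $\Delta>m^{3/4}$ and $q\le c\,m^{2.5}/(\sqrt n\,\Delta^2)$.*
- *(c) The algorithm is non-adaptive, $n^3\le cm$, $\Delta\le m^{3/4}$, and $q\le c\sqrt n\,m^{2.5}/\Delta^2$.*

*Then on some additive instance with $\mathrm{OptSurplus}\ge\Delta$, the output is proportional with probability at most $1/3$.*

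The proof is in Appendix D.

## 6 Exponential Lower Bounds

We now allow *exact value queries*, which return $v_i(S)$ without noise. A valuation is *XOS* if it is a maximum of non-negative additive functions. This class contains the monotone submodular valuations.

**Theorem 4.** *Consider a randomized algorithm that makes at most $q$ exact value queries.*

- *(a) If $n\ge400$ and $m\ge3n^2$, there is a submodular instance with $\mathrm{OptSurplus}\ge\sqrt n/40$ on which the output is proportional with probability at most $2(q+1)e^{-m/(12n^2)}$.*
- *(b) If $n=2$ and $m$ is large, there is a submodular instance on which the output is envy-free with probability at most $2(q+1)e^{-m/150}$, even though some allocation has $v_i(A_i)\ge v_i(A_{3-i})+m/200$ for both agents.*
- *(c) If $n=2$ and $m$ is large, there is an XOS instance with $\mathrm{OptSurplus}\ge m/200$ on which the output is proportional with probability at most $2(q+1)e^{-m/150}$.*

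The proof is in Appendix E. Theorems 1 and 4(a) place the threshold for polynomial query complexity between $\sqrt n/40$ and $8\sqrt n$.

## 7 Conclusion

We have shown that the rate $m^{2.5}/\Delta^2$ governs proportional allocation for many agents with submodular valuations and general noise, and that a gap of order $\sqrt n$ is necessary and sufficient for polynomial query complexity. Our bounds are not tight in every regime. For $\sqrt n\ll\Delta\ll\sqrt n\,m^{1/4}$ we give only a polynomial upper bound, and for $\Delta>\min\{m^{3/4},cm/n^2\}$ we do not determine the dependence on $n$. It would also be interesting to know whether stronger oracles, such as demand queries, lower the $\sqrt n$ threshold.

## References

- Bansal, Dadush, Garg, Lovett. The Gram–Schmidt walk: A cure for the Banaszczyk blues. STOC, 2018.
- Boucheron, Lugosi, Massart. *Concentration Inequalities*. Oxford University Press, 2013.
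- Calinescu, Chekuri, Pál, Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 2011.
- Chekuri, Kulkarni, Mehta, Vondrák. Cycle cancellation for submodular fractional allocations and applications. arXiv:2511.21099, 2025.
- Dang, Halpern, Makur, Psomas, Singh, Verma. Fair division under inaccurate preferences. arXiv:2602.24169, 2026.
- Dupré la Tour, Igarashi. Computing EF1 allocations with few value queries. arXiv:2611.22376, 2026.
- Harshaw, Sävje, Spielman, Zhang. Balancing covariates in randomized experiments with the Gram–Schmidt walk design. *JASA*, 2024.
- Li, Ling, Scarlett, Suksompong. Envy-free allocation of indivisible goods via noisy queries. arXiv:2602.06361, 2026.
- Li, Manurangsi, Scarlett, Suksompong. Complexity of round-robin allocation with potentially noisy queries. arXiv:2404.19402, 2024.
- Lin, Liu, Tao, Zhou. Logarithmic comparison-query complexity for EF1 allocations. arXiv:2611.04753, 2026.
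- Lovász, Spencer, Vesztergombi. Discrepancy of set-systems and matrices. *European J. Combin.*, 1986.
- Mirrokni, Schapira, Vondrák. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. EC, 2008.
- Oh, Procaccia, Suksompong. Fairly allocating many goods with few queries. *SIAM J. Discrete Math.*, 2021.
- Plaut, Roughgarden. Communication complexity of discrete fair division. *SIAM J. Comput.*, 2020.
- Singla, Tschiatschek, Krause. Noisy submodular maximization via adaptive sampling with applications to crowdsourced image collection summarization. AAAI, 2016.
- Sviridenko, Vondrák, Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. *Math. Oper. Res.*, 2017.
- Vondrák. A note on concentration of submodular functions. arXiv:1005.2791, 2010.
- Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM J. Comput.*, 2013.

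# Appendix

Throughout, $k=m/n$ and $L=\log m$. In the upper bounds, $m$ is sufficiently large, and "w.h.p." means with probability $1-m^{-\omega(1)}$. A *fractional allocation* consists of non-negative vectors $x_1,\dots,x_n$ with $\sum_ix_i=\mathbf 1$.

## A Probabilistic Tools

**Multilinear extension.** We have $\partial_gF(x)=\mathbb E\,v(g\mid R_x)\in[0,1]$, and all second derivatives of $F$ are non-positive (Calinescu et al., 2011). Hence $\nabla F$ is non-increasing in every coordinate, and $F$ is concave along non-negative directions.

**Sampling.** Let $Y$ be the answer to a randomly chosen query, possibly multiplied by an independent random variable in $[0,2]$. Then $Y-\mathbb EY$ is $O(1)$-sub-Gaussian, so the average of $\lceil L^2/\varepsilon^2\rceil$ independent copies is within $\varepsilon$ of $\mathbb EY$ w.h.p. This lets us estimate partial derivatives of $F$. Moreover, for uniform $g\in M$ and $t\in[0,a]$,
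$$V/n=k\,\mathbb E\,v(g\mid[g-1]),\qquad f(a)=am\,\mathbb E\,v(g\mid R_{t\mathbf 1}).\tag{1}$$
If $a\le1/n$ and $\tau\le k$, both quantities can thus be estimated within $\tau$ using $O(L^2k^2/\tau^2)$ queries.

**Lemma 2** *(Vondrák, 2010; Boucheron et al., 2013, Ch. 6).* Let $v$ be a submodular valuation with marginal values in $[0,1]$. For $\delta\in[0,1]$,
$$\mathbb P\big[|v(R_x)-F(x)|\ge\delta F(x)\big]\le2e^{-\delta^2F(x)/3}.$$

**Lemma 3** *(Efron–Stein; Boucheron et al., 2013, Thm. 3.1).* Let $Z$ be a bounded function of independent variables indexed by $g$, and let $Z_g$ be any bounded function of all but the $g$-th variable. Then $\mathrm{Var}\,Z\le\sum_g\mathbb E(Z-Z_g)^2$.

**Lemma 4** *(Gram–Schmidt walk; Bansal et al., 2018).* Given finitely many vectors $\xi_e$ of Euclidean norm at most $1$, one can sample signs $\omega_e\in\{\pm1\}$ in polynomial time so that $\sum_e\omega_e\langle\xi_e,\vartheta\rangle$ is $\sqrt{40}\,\|\vartheta\|_2$-sub-Gaussian for every fixed vector $\vartheta$.

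**Lemma 5** *(Consequence of the Berry–Esseen theorem).* A sum of independent $\pm1$-valued variables with variance at least $t$ lies in any given interval of length $r$ with probability $O((r+1)/\sqrt t)$.

## B Proof of Theorem 1 (Polynomial Upper Bound)

### B.1 Proof of Lemma 1

The function $f$ is concave with $f(0)=0$, so $f(t)/t$ is non-increasing. This gives $\beta\ge0$ and $f(b)\le(b/a)f(a)$. Concavity also gives
$$w(M)=f'(b)\le f'(a)\le f(a)/a=V+\beta/a,$$
which proves (iii) and $\ell(0)\ge0$. On $[a,b]^m$ we have $\nabla F\ge w\ge0$ and $F\le f(b)$, which proves (i).

For (ii), let $y=(1-b)\mathbf 1_A+b\mathbf 1$. Concavity on the segment from $\mathbf 1_A$ to $\mathbf 1$, and on the segment from $b\mathbf 1$ to $y$, gives
$$(1-b)v(A)+bV\le F(y)\le f(b)+(1-b)w(A).$$
Since $f(b)-bV\le(b/a)\beta$, rearranging proves (ii). ∎

### B.2 Finding a Fractional Allocation

Apply Lemma 1 to each agent with $\eta=1/(4\sqrt n)$, $a=(1-\eta)/n$, and $b=a+\eta$. Then
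$$\eta\kappa=\frac{\eta+\eta^2n/(1-\eta)}{(1-\eta)(1-1/n)}\le\frac{1/4+1/12}{3/8}<1.$$
For an optimal allocation $\mathcal A^*$, part (ii) gives
$$\ell_i(a\mathbf 1+\eta\mathbf 1_{A_i^*})\ge aV_i+\eta v_i(A_i^*)+(1-\eta\kappa)\beta_i\ge V_i/n+\eta\,\mathrm{OptSurplus}.$$

Estimate each $f_i(a)$ and $V_i/n$ within $1/12$, and each $w_i(g)$ within $1/(12m)$. By linear programming, find a fractional allocation $y$ that maximizes the estimate of $\min_i\{\ell_i(a\mathbf 1+\eta y_i)-V_i/n\}$. W.h.p., this estimate is uniformly accurate to $1/4$. By part (i), the fractional allocation $x_i=a\mathbf 1+\eta y_i$ then satisfies
$$F_i(x_i)\ge V_i/n+\eta\,\mathrm{OptSurplus}-1/2\quad\text{for all }i.$$

### B.3 Rounding

We use the cycle cancellation of Chekuri et al. (2025), and recall the argument to check that it tolerates noise. Join agent $i$ to item $g$ if $x_{ig}>0$. Suppose that this graph contains a cycle $i_1,g_1,\dots,i_r,g_r$.

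Estimate the partial derivatives on the edges of the cycle by positive numbers, within $\varepsilon=1/(8nm)$. Move an amount $\delta_j$ of $g_j$ from $i_j$ to $i_{j+1}$ (cyclically), where all $\delta_j$ have the same sign. Choose their ratios so that the estimated first-order change is zero for $i_2,\dots,i_r$. Choose the sign so that it is non-negative for $i_1$, and scale up until an edge disappears.

Each agent on the cycle has one coordinate raised and one lowered, each by at most $1$. The second-order term of $F_i$ is therefore non-negative, and she loses at most $2\varepsilon$. After at most $nm$ steps, the graph is a forest and each agent has lost at most $1/4$.

Root each tree at an agent and give each item to its parent. Every agent receives all but at most one of her neighbors, so she loses at most $1$ more. This proves Theorem 1. ∎

## C Proof of Theorem 2 (Main Upper Bound)

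### C.1 Roadmap and Parameters

Section C.2 defines the targets and duels and states four lemmas. Section C.3 deduces the theorem from them, and Sections C.4–C.7 prove the lemmas. Let $Q=m^{2.5}/\Delta^2$, and set
$$s=\min\Big\{1,\frac{\Delta}{\sqrt n\,m^{3/4}}\Big\},\quad \Gamma=\frac{\Delta^2}{1500\,nms},\quad N=\Big\lceil\frac{L^2}{s^2}\Big\rceil,\quad \rho=\frac{L\sqrt k}{\Gamma}.$$
The assumption on $\Delta$ and the bound $\Delta\le k$ imply $n\le\sqrt m$. Consequently,
$$\frac\Delta m\le s\le1,\qquad L^2\le\frac{\Delta}{\sqrt n\,m^{1/4}}\le1500\,\Gamma\le\frac\Delta n\le\frac{V_i}n.\tag{2}$$
We will count queries using
$$nk^2/\Gamma^2=O(Q),\qquad \min\{1,\rho\}\,Nk=\widetilde O(Q).\tag{3}$$
The first bound follows from (2). For the second, note that $k/s^2=Q$ if $s<1$, while $\rho k=1500\,LQ/\sqrt n$ if $s=1$.

We apply Lemma 1 with $a=0.9/n$ and $b=1.1/n$, for which $\kappa\le3$. Part (ii) with $A=M$ gives
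$$\ell_i(\mathbf 1/n)=aV_i+\beta_i+\frac{w_i(M)}{10n}\ge\frac{V_i}n+\frac34\beta_i.\tag{4}$$

### C.2 Targets, Duels, and Auxiliary Results

**Targets.** Using (1), estimate $V_i/n+\beta_i/2=0.55\,V_i/n+0.5f_i(a)$ within $\Gamma/2$, and add $3\Gamma/2$ to obtain $T_i$. By (3), this takes $\widetilde O(Q)$ queries in total. W.h.p.,
$$\Gamma\le T_i-V_i/n-\beta_i/2\le2\Gamma,\qquad 0.5f_i(a)\le T_i\le1.2f_i(a).\tag{5}$$
The second statement follows from the first, (2), and $f_i(a)\ge0.9\,V_i/n$. We condition on targets satisfying (5), and define
$$\lambda_i=\frac{1/T_i}{\sum_j1/T_j},\quad z_{ig}=\lambda_iw_i(g),\quad \bar z_g=\frac1n\sum_iz_{ig},\quad d_{ijg}=z_{ig}-z_{jg}.$$

**Duels.** A *bid* of agent $i$ for item $g$ is the average of $N$ independent trials. With probability $\lambda_i$, a trial equals the answer to a fresh query $(i,g,R_{b\mathbf 1})$. Otherwise it equals zero and uses no query. A bid has mean $z_{ig}$, has $O(s/L)$-sub-Gaussian error, and uses $\lambda_iN$ queries in expectation.

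A *duel* for $g$ draws agents $i$ and $j$ independently and uniformly, obtains independent bids $\hat z$ and $\hat z'$ from them, and computes
$$C=\mathrm{clip}\big((\hat z-\hat z')/s\big),$$
where clip denotes projection onto $[-1,1]$. The item goes to $i$ with probability $1/2+C/20$, and otherwise to $j$. A duel uses $2N/n$ queries in expectation.

Let $c_{ijg}$ be the mean of $C$ given $i$ and $j$. Since $c_{ijg}=-c_{jig}$, agent $i$ receives $g$ with probability
$$p_{ig}=\frac1n+\frac1{10n^2}\sum_jc_{ijg}\in[a,b].\tag{6}$$
We measure the available surplus by $U=H+\bar\beta$, where
$$H=\frac1{n^2}\sum_{g,i,j}\phi(d_{ijg}),\qquad \phi(d)=\frac{d^2}{s+|d|},\qquad \bar\beta=\sum_i\lambda_i\beta_i.$$
The function $\phi$ is convex and increasing in $|d|$.

**Lemma 6** *(Expected gain).* We have $U\ge250\,\Gamma$ and $\sum_i\lambda_i(\ell_i(p_i)-T_i)\ge U/80$.

**Lemma 7** *(Variance).* Let $(B_1,\dots,B_n)$ be obtained by independent duels for all items. Then $Z=\sum_i\lambda_iv_i(B_i)$ has variance $O(U)$.

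**Lemma 8** *(Transfers).* Suppose that numbers $y_i\in[0.9f_i(a),1.5f_i(a)]$ satisfy $\sum_i\lambda_i(y_i-T_i)\ge0$. Given $\hat y_i\in[y_i,y_i+\Gamma/2]$, let $\alpha_i=\frac1n\big(1-\frac{\hat y_i}{4T_i}\big)$. Then
$$0\le\alpha_i\le\frac1n,\qquad \sum_i\alpha_i\le\frac34,\qquad \frac{y_i}4+\alpha_iV_i\ge\frac{V_i}n+\frac\Gamma{24}.$$

**Lemma 9** *(Noisy rounding).* Let $u_1,\dots,u_n\in[0,1]^m$ be additive valuations accessible by noisy queries. Let $x$ be a fractional allocation with $\|x_i\|_1\le K$ for all $i$, and let $L\le\tau\le K\le3m$. In polynomial time and with $\widetilde O(nK^2/\tau^2)$ queries, one can find an allocation that, with probability $1-o(1)$, satisfies $u_i(A_i)\ge\langle u_i,x_i\rangle-\tau$ for all $i$.

### C.3 Proof of Theorem 2 Given These Lemmas

It suffices to bound the cost of the bids in expectation. By Markov's inequality, stopping at $L$ times that bound adds only $o(1)$ to the failure probability.

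**The case $\rho>1/10$.** Run a duel for every item, at an expected cost of $2Nk=\widetilde O(Q)$. Let $B_i$ be the bundle of agent $i$, and set $y_i=v_i(B_i)$. The set $B_i$ is distributed as $R_{p_i}$, so $\mathbb Ey_i=F_i(p_i)\ge\ell_i(p_i)$. Lemmas 6 and 7 and Chebyshev's inequality give
$$\mathbb P\Big[\sum_i\lambda_i(y_i-T_i)<0\Big]=O(1/U)=O(1/L^2).$$
By Lemma 1(i), $\mathbb Ey_i\in[f_i(a),\frac{11}9f_i(a)]$, and by (2), $f_i(a)\ge0.9L^2$. Lemma 2 and a Chernoff bound thus show that w.h.p., $y_i\in[0.9f_i(a),1.5f_i(a)]$ and $|B_i|\le2k$ for all $i$.

For each agent $i$, order $M$ with the items of $B_i$ first. Let $u_i(g)$ be her marginal value for $g$ given its predecessors, which is accessible by a noisy query. Telescoping and submodularity give
$$u_i(B_i)=y_i,\qquad u_i(M)=V_i,\qquad u_i(A)\le v_i(A)\ \text{ for all }A\subseteq M.$$
By querying uniformly random items of $B_i$, obtain $\hat y_i\in[y_i,y_i+\Gamma/2]$ w.h.p., using $\widetilde O(k^2/\Gamma^2)$ queries per agent. Take $\alpha_i$ from Lemma 8, and set
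$$x_i=\tfrac14\mathbf 1_{B_i}+\alpha_i\mathbf 1.$$
Then $\sum_ix_i\le\mathbf 1$ and $\langle u_i,x_i\rangle\ge V_i/n+\Gamma/24$. Share any unassigned mass equally, after which $\|x_i\|_1\le3k$. Lemma 9 with $K=3k$ and $\tau=\Gamma/24$ gives an allocation with $v_i(A_i)\ge u_i(A_i)\ge V_i/n$ for all $i$. The total cost is $\widetilde O(Q)$ by (3).

**The case $\rho\le1/10$.** Set $y_i=\ell_i(p_i)$. These numbers satisfy the hypotheses of Lemma 8, by Lemmas 1(i) and 6. By (6),
$$y_i=f_i(a)+\frac k{10}\,\mathbb E[Y(1+C)].$$
Here $g$ and $j$ are uniform, $Y$ is the answer to $(i,g,R_{b\mathbf 1})$, and $C$ is computed from fresh bids of $i$ and $j$ for $g$. Since $|Y(1+C)|\le2|Y|$, this product has $O(1)$-sub-Gaussian tails. We can therefore obtain $\hat y_i$ w.h.p. from $O(L^2k^2/\Gamma^2)=O(\rho^2k)$ samples. Each sample uses $1+N(\lambda_i+1/n)$ queries in expectation. The total over all agents is $\widetilde O(Q)+O(\rho^2Nk)=\widetilde O(Q)$.

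Now assign each item independently. With probability $1-\rho$, give it to a uniformly random agent. With probability $\rho/4$, run a fresh duel. With probability $\rho\alpha_i$, give it to agent $i$. Otherwise, set it aside and hand it out arbitrarily at the end. The expected cost is $O(\rho Nk)=\widetilde O(Q)$.

Before the set-aside items are added, the bundle of agent $i$ is distributed as $R_{x_i}$, where
$$x_i=(1-\rho)\mathbf 1/n+\rho\,(p_i/4+\alpha_i\mathbf 1)\in[a,b]^m.$$
Since $\ell_i$ is affine, Lemmas 1 and 8 give
$$\ell_i(p_i/4+\alpha_i\mathbf 1)=\tfrac34\ell_i(0)+\tfrac14y_i+\alpha_iw_i(M)\ge\frac{V_i}n+\frac\Gamma{24}-\frac32\beta_i.$$
Combining this with (4) and $\frac34(1-\rho)\ge\frac32\rho$, we obtain
$$F_i(x_i)\ge\ell_i(x_i)\ge\frac{V_i}n+\frac{\rho\Gamma}{24}=\frac{V_i}n+\frac{L\sqrt k}{24}.$$
As $F_i(x_i)\le1.1k$, Lemma 2 shows that w.h.p. every agent receives at least $V_i/n$. ∎

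### C.4 Proof of Lemma 6 (Expected Gain)

Let $o(g)$ be the owner of $g$ in an optimal allocation $\mathcal A^*$. By Lemma 1(ii) and (iii),
$$\sum_g(z_{o(g)g}-\bar z_g)=\sum_i\lambda_i\Big(w_i(A_i^*)-\frac{w_i(M)}n\Big)\ge\Delta-5\bar\beta.$$
If $\bar\beta>\Delta/10$, then $U\ge300\,\Gamma$ by (2). Otherwise, keep only the terms of $H$ with $i=o(g)$ and apply Jensen's inequality over $g$ and $j$. Using $s\ge\Delta/m$, we get
$$H\ge\frac mn\,\phi\Big(\frac\Delta{2m}\Big)\ge\frac{\Delta^2}{6nms}=250\,\Gamma.$$
This proves the first claim.

Next, we show that
$$c_{ijg}d_{ijg}\ge\tfrac12\phi(d_{ijg})-m^{-2}.\tag{7}$$
By symmetry, assume that $d=d_{ijg}\in[0,1]$. Write the difference of the bids as $d+e$, where $\mathbb Ee=0$, and let $d'=\min\{d,s/2\}$. The function clip is non-decreasing and satisfies $\mathrm{clip}(t)\ge t-(t-1)_+$. Hence
$$c_{ijg}\ge\mathbb E\,\mathrm{clip}\Big(\frac{d'+e}s\Big)\ge\frac{d'}s-\mathbb E\Big(\frac es-\frac12\Big)_+.$$
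The last expectation is $m^{-\omega(1)}$, because $e/s$ is $O(1/L)$-sub-Gaussian. Since $dd'/s\ge\phi(d)/2$, (7) follows.

By (6), antisymmetry, and (7),
$$\sum_i\lambda_i\langle w_i,p_i-\mathbf 1/n\rangle=\frac1{20n^2}\sum_{g,i,j}c_{ijg}d_{ijg}\ge\frac H{40}-\frac1m.$$
Together with (4) and (5), this yields
$$\sum_i\lambda_i(\ell_i(p_i)-T_i)\ge\frac{\bar\beta}4+\frac H{40}-\frac1m-2\Gamma\ge\frac U{40}-3\Gamma\ge\frac U{80}.\qquad∎$$

### C.5 Proof of Lemma 7 (Variance)

Apply Lemma 3 to the winners of the duels, with $Z_g=\bar z_g+\sum_i\lambda_iv_i(B_i\setminus\{g\})$. The variable $X_{ig}=v_i(g\mid B_i)$ is independent of the winner of $g$, so
$$\begin{aligned}\mathrm{Var}\,Z&\le\sum_{g,i}p_{ig}\,\mathbb E(\lambda_iX_{ig}-\bar z_g)^2\\&\le2b\sum_{g,i}(z_{ig}-\bar z_g)^2+2b\sum_i\lambda_i^2\sum_g\mathbb E(X_{ig}-w_i(g))^2.\end{aligned}\tag{8}$$
The first term equals $1.1\,n^{-2}\sum_{g,i,j}d_{ijg}^2$. It is at most $2.2H$, since $s+|d_{ijg}|\le2$.

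For the second term, let $R=R_{b\mathbf 1}$ be independent of $B_i$, and set $Y=v_i(g\mid R)$ and $W=v_i(g\mid B_i\cup R)$. Then $\mathbb EY=w_i(g)$, and submodularity gives $W\le\min\{X_{ig},Y\}$. Therefore
$$\mathbb E(X_{ig}-w_i(g))^2\le\mathbb E|X_{ig}-Y|\le\mathbb EX_{ig}+\mathbb EY-2\,\mathbb EW.$$
Both $B_i$ and $R$ contain each item with probability at least $a$. Their union contains items independently, each with probability at most $b'=2b-b^2<0.8$. The right-hand side is thus at most $2(\partial_gF_i(a\mathbf 1)-\partial_gF_i(b'\mathbf 1))$.

Summing over $g$ gives $2(f_i'(a)-f_i'(b'))$. Lemma 1 with $b'$ in place of $b$, for which $\kappa\le13$, shows that
$$f_i'(a)-f_i'(b')\le(1/a+13)\beta_i.$$
Since $b(1/a+13)=O(1)$ and $\lambda_i\le1$, the second term in (8) is $O(\bar\beta)$. ∎

### C.6 Proof of Lemma 8 (Transfers)

Let $r_i=\hat y_i/(4T_i)$. By (5), we have $y_i/T_i\in[3/4,3]$ and $\Gamma\le T_i$, so $r_i\in[1/6,1]$. The hypothesis is equivalent to $\sum_iy_i/T_i\ge n$, so $\sum_ir_i\ge n/4$. These facts prove the first two claims. Finally, since $T_i\ge V_i/n+\Gamma$,
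$$\frac{y_i}4+\alpha_iV_i\ge r_iT_i-\frac\Gamma8+(1-r_i)\frac{V_i}n\ge\frac{V_i}n+\frac\Gamma6-\frac\Gamma8.\qquad∎$$

### C.7 Proof of Lemma 9 (Noisy Rounding)

Let $J=\lceil\log_2m\rceil$. Round each entry up or down to a multiple of $2^{-J}$, keeping the total of each item equal to $1$. This changes each $\langle u_i,x_i\rangle$ and $\|x_i\|_1$ by at most $1$. We then perform one round for each $\delta=2^{-J},\dots,1/2$, maintaining $\|x_i\|_1\le2K$ and stopping if this fails.

At the start of round $\delta$, all entries are multiples of $\delta$. For each item, the number of entries that are odd multiples is even, so we can pair them up. For a pair $e$ consisting of $x_{ig}$ and $x_{jg}$, write $g_e=g$ and set $\pi_{ie}=1$ and $\pi_{je}=-1$, with value $0$ for all other agents. Each agent belongs to at most $2K/\delta$ pairs.

Let $\varepsilon=\tau/(L^2\sqrt{K\delta})$. For each paired entry, obtain an estimate $\hat u_i(g)\in[0,1]$ that is within $\varepsilon$ of $u_i(g)$ w.h.p. If $\varepsilon\ge1$, we take $\hat u_i(g)=0$ and make no query. In either case, the cost per agent is
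$$O\Big(\frac K\delta\cdot\frac{L^2}{\varepsilon^2}\Big)=O\Big(\frac{K^2L^6}{\tau^2}\Big).$$
With $\mathbf e_e$ denoting a unit vector private to the pair $e$, define
$$\xi_e=\Big(\big(\pi_{ie}\hat u_i(g_e)\big)_{i\in[n]},\ (\pi_{ie})_{i\in[n]},\ \mathbf e_e\Big).$$
Apply Lemma 4 to the vectors $\xi_e/\sqrt5$, and add $\delta\omega_e\pi_{ie}$ to each $x_{ig_e}$. The result is a fractional allocation whose entries are multiples of $2\delta$.

For the analysis, fix the estimates and an agent $i$, and consider
$$\vartheta=\Big(\mathbf e_i,\ 0,\ \big(\pi_{ie}(u_i(g_e)-\hat u_i(g_e))\big)_e\Big).$$
We have $\langle\xi_e,\vartheta\rangle=\pi_{ie}u_i(g_e)$ and $\|\vartheta\|_2^2\le1+2K\varepsilon^2/\delta$. With probability at least $1-m^{-2}$, the true value $\langle u_i,x_i\rangle$ therefore changes by
$$O(\delta\sqrt L\,\|\vartheta\|_2)=O(\delta\sqrt L+\tau/L^{3/2}).$$
Similarly, the vector $(0,\mathbf e_i,0)$ shows that $\|x_i\|_1$ changes by $O(\delta\sqrt L)$.

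Take a union bound over the $n$ agents and the $O(L)$ rounds. The total change in $\|x_i\|_1$ is $O(\sqrt L)\le K$, so the invariant holds. The total loss in value is $O(\sqrt L+\tau/\sqrt L)\le\tau$. After the last round, the allocation is integral. ∎

## D Proof of Theorem 3 (Lower Bound)

### D.1 Main Proof Steps via Auxiliary Results

We use the instance in Table 1 with $\varepsilon=60n\Delta/m$. Let $r=n^{1/2}m^{-1/4}$ in case (a) and $r=(n/m)^{1/4}$ in case (c). In these two cases, set
$$\gamma=\frac{r\Delta}{4\sqrt{nm}},\qquad\theta=\sqrt c\,r\varepsilon.$$
In case (b), set $\gamma=1/4$ and $\theta=0$. Write $\Lambda=\gamma\sqrt{nm}$. The assumptions imply $n^2\le cm$ and $k\ge1/c$. For small $c$, substitution shows that in all cases
$$\gamma\le\tfrac14,\qquad\theta\le\tfrac\varepsilon2,\qquad\varepsilon+\theta\le\tfrac1{8n},\qquad q\gamma^2\le cm,\qquad\Lambda\le\Delta\le k.\tag{9}$$
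In particular, all values lie in $[0,1]$.

Let $q_1\le q$ be the expected number of queries to Agent 1. In case (c), the queries do not depend on the instance, so we may relabel the agents to ensure $q_1\le q/n$.

Let $M_0$ and $M_1$ be the sets of small and large items, and let $u$ be the valuation of Agents $2,\dots,n$. For an allocation, define
$$e_j=u(A_j)-\frac{u(M)}n\quad(j\in[n]),\qquad G=\sum_{g\in M_0}\Big(\mathbf 1_{A_1}(g)-\frac1n\Big)(\varepsilon\chi_g-\theta).$$
Agent 1 exceeds her share by $(e_1+G)/n$, and agent $j\ge2$ exceeds hers by $e_j$. Since $\sum_je_j=0$, every proportional allocation satisfies
$$\sum_j|e_j|=-2e_1\le2G.\tag{10}$$

**Lemma 10.** For small $c$, we have $\mathrm{OptSurplus}\ge\Delta$ with probability at least $0.99$.

**Lemma 11.** The output satisfies $\mathbb E[G_+]=O(c^{1/4}\Lambda)$.

**Lemma 12.** There is an absolute constant $\delta_0>0$ such that, for small $c$, the output satisfies $\mathbb P[\sum_j|e_j|\le\delta_0\Lambda]\le1/8$.

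For small $c$, Lemma 11 and Markov's inequality give $\mathbb P[2G>\delta_0\Lambda]\le1/8$. By (10) and Lemma 12, the output is proportional with probability at most $1/4$. By Lemma 10, some instance with $\mathrm{OptSurplus}\ge\Delta$ has success probability at most $0.25/0.99<1/3$. This proves Theorem 3. ∎

### D.2 Proof of Lemma 10 (The Gap)

Let $P=\{g\in M_0:\chi_g=1\}$. For small $c$, the number $m$ is large, so $|P|\ge m/5$ with probability at least $0.99$. Also,
$$u(M)/n\ge k/8,\qquad u(M_0)\le k/16,\qquad 2n\Delta\le k/16.$$

List $M\setminus P$ with the small items first. Agents $2,\dots,n$ in turn take the shortest remaining prefix worth at least $u(M)/n+\Delta$. Each takes at most $u(M)/n+2\Delta$, so the displayed bounds show that the items suffice. They also show that Agent 2 takes all of $M_0\setminus P$.

Give everything else to Agent 1. Then $e_1\ge-2n\Delta$ and $A_1\cap M_0=P$, so $G\ge\frac12\cdot\frac m5\cdot\frac\varepsilon2=3n\Delta$. Hence she also exceeds her share by at least $\Delta$. ∎

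### D.3 Proof of Lemma 11 (Upper Bound on the Gain)

Let $\mathcal D$ consist of the algorithm's random seed, queries, and answers, so that it determines the output. The likelihood of $\mathcal D$ factorizes over items, and hence the signs remain independent given $\mathcal D$. With $\mu_g=\mathbb E[\chi_g\mid\mathcal D]$, we claim that
$$\sum_{g\in M_0}\mathbb E\mu_g^2\le\frac{q_1\varepsilon^2}{n^2},\qquad\sum_{g\in M_1}\mathbb E\mu_g^2\le q\gamma^2.\tag{11}$$
Indeed, Pinsker's inequality and the independence of the signs give
$$\tfrac12\sum_{g\in M_0}\mathbb E\mu_g^2\le\sum_{g\in M_0}I(\chi_g;\mathcal D)\le I(\chi_{M_0};\mathcal D\mid\chi_{M_1}).$$
The last mutual information is at most the expected KL divergence between the law of $\mathcal D$ given $\chi$ and its law when $\chi_{M_0}$ is replaced by zero. By the chain rule, each query to Agent 1 contributes at most $(\varepsilon/n)^2/2$, and other queries contribute nothing. This proves the first bound. The second follows in the same way, with each query contributing at most $\gamma^2/2$.

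From the definition of $G$,
$$G\le\sum_{g\in M_0}(\varepsilon\mu_g-\theta)_++\theta k+\varepsilon\Big|\sum_{g\in A_1\cap M_0}(\chi_g-\mu_g)\Big|+\frac\varepsilon n\Big|\sum_{g\in M_0}\chi_g\Big|.\tag{12}$$
Each of the last two terms has expectation at most $\varepsilon\sqrt m$, by conditional and unconditional independence respectively.

In cases (a) and (c), we have $\Lambda=r\Delta/4$, $q_1\le cr^2m^3/(n\Delta^2)$, and $n/\sqrt m\le c^{1/4}r$. Using $(t-\theta)_+\le t^2/(4\theta)$ and (11), we obtain
$$\mathbb E[G_+]\le\frac{q_1\varepsilon^4}{4n^2\theta}+\theta k+2\varepsilon\sqrt m=O(\sqrt c\,r\Delta)+O(c^{1/4}r\Delta).$$

In case (b), $\theta=0$ and at most $q$ of the $\mu_g$ are non-zero. By Cauchy–Schwarz and (11), the first sum in (12) has expectation at most $q\varepsilon^2/n=O(c\Lambda)$. Also, $\varepsilon\sqrt m\le60c\sqrt m=O(c\Lambda)$. ∎

### D.4 Proof of Lemma 12 (Lower Bound on the Fluctuations)

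Call a large item *uncertain* if $|\mu_g|\le1/2$. By (9), (11), and Markov's inequality, there are at least $m/4$ uncertain items with probability at least $1-16c$. Fix such a transcript $\mathcal D$.

If some bundle $A_j$ has more than $8k$ large items, then $e_j>2k-k\ge\Lambda$, and we are done. Otherwise, call a bundle *uncertain* if it has at least $k/8$ uncertain items. The other bundles hold at most $m/8$ uncertain items in total, so at least $n/64$ bundles are uncertain.

For an uncertain bundle $A_j$, condition further on the signs outside $A_j$. Then $e_j$ equals a constant plus $(1-1/n)\gamma\sum_{g\in A_j\cap M_1}\chi_g$, and this sum of signs has variance at least $3k/32$. By Lemma 5, for $\delta\in(0,1)$,
$$\mathbb P\big[|e_j|\le\delta\gamma\sqrt k\ \big|\ \mathcal D\big]=O(\delta+k^{-1/2}).$$
By Markov's inequality, with probability $1-O(\delta+\sqrt c)$ at least half of the uncertain bundles have $|e_j|>\delta\gamma\sqrt k$. In that event, $\sum_j|e_j|>\delta\Lambda/128$. Taking $\delta$ to be a small absolute constant completes the proof. ∎

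## E Proof of Theorem 4 (Exponential Lower Bounds)

### E.1 Hiding a Partition

A *block* consists of $h$ fixed pairs of items. Let $X$ contain one uniformly random item from each pair, independently, and let $Y$ contain the others. Set $D(S)=|S\cap X|-|S\cap Y|$, and call $S$ *balanced* if $|D(S)|\le d$. By Hoeffding's inequality, a fixed set is unbalanced with probability at most $2e^{-d^2/(2h)}$.

In each construction, an agent's valuation involves one block. On balanced sets, it agrees with a *reference* function that does not depend on $X$. Fix the algorithm's seed and run it on the reference functions. This determines at most $q$ queries and an output, from which we will select one bundle. If these $q+1$ sets are balanced for the relevant agents, then the true run is identical, and we will show that its output is unfair. Averaging over the seed and the hidden partitions, some instance has success probability at most
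$$2(q+1)e^{-d^2/(2h)}.\tag{13}$$

We designate some items as *active*, write $\|S\|$ for the number of active items in $S$, and make the other items worthless.

We also use the following observation. If $\varphi'$ is $2$-Lipschitz and $W\supseteq X\cup Y$, then $\varphi(D(S))-|S\cap W|^2$ is submodular. Indeed, for two items of $W$, the mixed second difference of the first term is at most $2$, and that of the second term is $-2$. For other pairs, both vanish.

### E.2 Part (a): A Gap of Order $\sqrt n$

Let $h=\lfloor m/(3n)\rfloor\ge n$ and $d=h/\sqrt n$. The active items form $n$ disjoint blocks $W_i=X_i\cup Y_i$, together with $\lceil n/2\rceil$ extra items. With $t=|S\cap W_i|$, set
$$v_i(S)=\frac{\|S\|}2+\frac n{40h^2}\Big[4dt-t^2+(|D_i(S)|-d)_+^2\Big].$$
This function is submodular by the observation above. One item changes the bracket by at most $6h$, so active items have marginal values in $[0.35,0.65]$. At $S=M$, the bracket lies in $[-4h^2,0]$, which gives
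$$h+0.15\le V_i/n\le h+0.5.$$

Giving agent $i$ the set $X_i\cup Y_{i+1}$, with indices modulo $n$, yields value at least
$$h+\frac n{40h^2}\cdot2dh=h+\frac{\sqrt n}{20}.$$
Hence $\mathrm{OptSurplus}\ge\sqrt n/20-1/2\ge\sqrt n/40$.

In any output, some agent has at most $2h$ active items, and we select her bundle. If it is balanced, the bracket is at most $4d^2$. Her value is then at most $h+0.1$, which is below her share. Since $d^2/(2h)=h/(2n)\ge m/(12n^2)$, the claim follows from (13). ∎

### E.3 Parts (b) and (c): Envy-Freeness and XOS Valuations

Let $h=\lfloor(m-1)/2\rfloor$. The active items form one block, together with one extra item. From the output, we select the bundle with at most $h$ active items. If it is balanced, then so is its complement.

For (b), take $d=h/2$ and
$$v_i(S)=\frac{\|S\|}2+\frac{(\pm D(S)-d)_+^2-\|S\|^2}{8m},$$
with the plus sign for Agent 1 and the minus sign for Agent 2. These functions are submodular, with marginal values in $[0,1]$. On balanced sets, both equal a strictly increasing function of $\|S\|$, so the owner of the selected bundle is envious. In the allocation $(M\setminus Y,Y)$, however, each agent prefers her own bundle by at least $h^2/(32m)-1/2\ge m/200$.

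For (c), take $d=h/6$ and
$$v_1(S)=\max\Big\{\tfrac23\|S\|,\ \min\{\|S\|,h/2\},\ |S\cap X|\Big\},$$
and define $v_2$ with $Y$ in place of $X$. These functions are XOS, with marginal values in $[0,1]$. On a balanced set, the third term is at most the second if $\|S\|\le h/2$. Otherwise, it is at most $(\|S\|+d)/2\le\frac23\|S\|$. The maximum of the first two terms is therefore a reference function.

Each proportional share is $(2h+1)/3$, whereas the selected bundle is worth at most $2h/3$ if it is balanced. The allocation $(M\setminus Y,Y)$ has surplus at least $(h-1)/3\ge m/200$.

In both parts, $d^2/(2h)\ge h/72\ge m/150$ for large $m$, and (13) completes the proof. ∎
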